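\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tO}{\tilde O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}

\title[Expansion formula, uniformly in the angle]{Expansion formula for the conical complex Monge-Amp\`ere equation, uniformly in the cone angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that solutions of the complex Monge-Amp\`ere equation with a cone singularity along a smooth divisor have expansions whose coefficients and remainders are bounded independently of the cone angle. The angle may tend to $0$, tend to $2\pi$, or range over any bounded interval beyond $2\pi$. For K\"ahler-Einstein metrics the series converges on a tube whose radius is independent of the angle. When $K_M+D$ is ample, we also obtain the complete expansion of these metrics as the angle tends to zero.
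\end{abstract}

\section{Introduction}

Let $D$ be a smooth divisor in a K\"ahler manifold $M$ of dimension $n\ge2$. Let $(z,\xi)\in\C\times\C^{n-1}$ be local holomorphic coordinates with $D=\{z=0\}$. A K\"ahler metric on $M\setminus D$ has cone angle $2\pi\beta$ along $D$ if in such charts it is comparable with
\[
\omega_{cone}=\ddb(\rho^2+|\xi|^2),\qquad \rho=|z|^\beta,\quad \theta=\arg z.
\]

The linear theory for these metrics is due to Donaldson \cite{Do}, who also described the Green's function of the model as a smooth function of $z$, $\rho^2$ and $\xi$. Jeffres, Mazzeo and Rubinstein \cite{JMR} proved that conical K\"ahler-Einstein potentials are polyhomogeneous. Yin and Zheng \cite[Theorem 1.1]{YZ} showed that a solution in Donaldson's space $C^{2,\alpha}_\beta$ can be expanded using only
\[
\rho^{2j+k/\beta}(\log\rho)^me^{il\theta},\qquad k-|l|\in\{0,2,4,\dots\},\quad m\le\max\{0,k-1\}.
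\]
By Chen and Wang \cite{CW}, membership in $C^{2,\alpha}_\beta$ follows from the comparison with $\omega_{cone}$; see also de Borbon \cite[Appendix A]{dB1}.

In these results $\beta$ is a fixed number in $(0,1)$, and the constants depend on it. In applications the angle moves, often to an end of this interval. As $\beta\to0$ the cone collapses. As $\beta\to1$ the H\"older exponent in Donaldson's estimate, which must be less than $1/\beta-1$, is lost. In between, the exponents $2j+k/\beta$ keep crossing each other. The closest results with constants independent of the angle are Guenancia's Laplacian estimate \cite{Gu} and the linear Schauder estimate of Biquard and Guenancia \cite[Section 6]{BG}, both for small angles.

The purpose of this paper is to prove the whole expansion with constants independent of $\beta$. Put $P_r=\{\rho<r,\ |\xi|<r\}$ and $P_r^*=P_r\setminus D$, and consider
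\begin{equation}\label{eq:main}
\det(\varphi_{i\bar j})=\beta^2|z|^{2\beta-2}e^{\lambda\varphi+h}\quad\text{on }P_1^*.
\end{equation}
Given $\Lambda\ge2$ and a sequence $\Lambda_k$, we assume:
\begin{enumerate}[(H1)]
\item $0<\beta\le\Lambda$, $|\lambda|\le\Lambda$, and $\|h\|_{C^k(P_1)}\le\Lambda_k$ in the coordinates $(z,\xi)$;
\item $\varphi$ is smooth on $P_1^*$, $|\varphi|\le\Lambda$, and $\Lambda^{-1}\omega_{cone}\le\ddb\varphi\le\Lambda\omega_{cone}$.
\end{enumerate}
A constant is called \emph{uniform} if it depends only on $n$, $\Lambda$, the $\Lambda_k$, and the orders of expansion and differentiation involved. The \emph{degree} of $z^a\bar z^b\rho^{2j}$ is $\deg=2j+(a+b)/\beta$.

\begin{thm}\label{thm:main}
Let $\varphi$ solve \eqref{eq:main} and assume (H1), (H2). There are smooth functions $c_{abj}(\xi)$, $a,b,j\ge0$, such that for every $q>0$
\[
\Big|(\rho\partial_\rho)^{k_1}(\beta^{-1}\partial_\theta)^{k_2}\nabla_\xi^{k_3}\Big(\varphi-\sum_{\deg<q}c_{abj}(\xi)\,z^a\bar z^b\rho^{2j}\Big)\Big|\le C\rho^q\quad\text{on }P^*_{1/2}.
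\]
The constant $C$ is uniform, and the $c_{abj}$ in the sum are uniformly bounded in every $C^k$ norm.
\end{thm}

After a dilation, this contains the theorem of Yin and Zheng, with no logarithms. The new features are the uniformity and the range of $\beta$, which includes all $\beta\ge1$, integer or not.

We say that we are in the \emph{analytic case} if $h$, as a function of $2n$ real variables, extends holomorphically to the complex $\Lambda^{-1}$-neighborhood of $P_1$ with $|h|\le\Lambda$. For K\"ahler-Einstein metrics $h$ is pluriharmonic, so this holds after shrinking.

\begin{thm}\label{thm:conv}
In the analytic case there are uniform $r,d,C>0$ such that the $c_{abj}$ extend holomorphically to the complex $d$-neighborhood of $\{|\xi|\le1/2\}$ and
\[
\sum_{a,b,j}r^{2j+(a+b)/\beta}\sup|c_{abj}|\le C .
\]
For $\rho\le r$, the function $\varphi$ is the sum of its expansion.
\end{thm}

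\begin{rem}
The upper bound on $\beta$ cannot be removed from Theorem \ref{thm:main}. Take $\beta=N\in\mathbb N$ and
\[
\varphi=\rho^2+|\xi|^2+\operatorname{Re}\sum_{j=1}^N\frac{z^{N+j}-z^{N-j}}{j}.
\]
These Fej\'er polynomials are bounded on the unit disc independently of $N$. The metric is $\omega_{cone}$ and $\lambda=h=0$. But for $q=1$ the remainder is at least $\rho^2\log N$ when $z>0$. The comparison in (H2) cannot be removed either. For $n=2$, the function $2\rho(1+|\xi|^2)$, a version of B{\l}ocki's example \cite{Bl}, solves \eqref{eq:main} with $\lambda=h=0$, and has no such expansion when $\beta\le1$.
\end{rem}

We outline the proof. The main step is a uniform estimate of all tangential derivatives (Theorem \ref{thm:tan}). It uses none of the known Schauder estimates on cones. We first show that at a definite scale the metric is close to a flat one, which need not be a product in the given coordinates. This uses the subharmonicity of the trace, as in the Liouville theorem of \cite{LLZ}. We then perturb in a space that is H\"older only along $D$, in the spirit of partial Schauder estimates \cite{DK}. In that space the linear estimate has the same constant for every angle. The expansion then follows by bootstrapping as in \cite{YZ}, once we notice that the nonlinearity produces no resonant term and no small divisor. For convergence we use a Fourier series version of Lewy's method of complex characteristics \cite{Le}.

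A first consequence concerns curvature.

\begin{cor}\label{cor:curv}
Assume in addition that $\beta\le1$. On $P^*_{1/2}$ the metric $\ddb\varphi$ satisfies
\[
|Rm|\le C\big(1+(1-\beta)\rho^{1/\beta-2}\big),
\]
and $|\nabla^kRm|\le C_k$ if $\beta\le1/(k+2)$. The constants are uniform.
\end{cor}

For fixed $\beta$ the rate $\rho^{1/\beta-2}$ is due to Song and Wang \cite{SW}, and it is sharp by de Borbon \cite{dB2}.

It is natural to ask whether the uniformly bounded coefficients $c_{abj}$ are smooth in $\beta$ at $\beta=0$. They are not, and we determine what happens instead. Let $M$ be compact, $D$ connected and $K_M+D$ ample. For small $\beta\ge0$ let $\omega_\beta$ be the metric with $Ric=-\omega_\beta$ and cone angle $2\pi\beta$, where $\omega_0$ is the complete cusp metric. Guenancia \cite{Gu} proved that $\omega_\beta\to\omega_0$, and Rochon and Zhang \cite{RZ} found the expansion of $\omega_0$ at $D$.

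Let $\omega_D$ be the metric on $D$ with $Ric=-\omega_D$. Let $S$ be a defining section of $D$, with a Hermitian norm $\|S\|<1$. Set
\[
\sigma=-\log\|S\|^2,\qquad x=\beta\coth\frac{\beta\sigma}2,\qquad \tau=\frac\beta x,\qquad G=\frac{x^2-\beta^2}2,
\]
so that $x=2/\sigma$ when $\beta=0$. Fix a volume form $\Omega$ such that $\|S\|^2\Omega$ is smooth and positive on $M$, and $\Omega=n\,i\partial\sigma\wedge\bar\partial\sigma\wedge\omega_D^{n-1}$ to leading order at $D$. Put
\[
u_\beta=\log\frac{\omega_\beta^n}{G\,\Omega},\qquad \kappa=\frac{2(n-1)}3\cdot\frac{D|_D\cdot K_D^{n-2}}{K_D^{n-1}} .
\]

\begin{thm}\label{thm:cusp}
(1) For every $N$ there is a function $u^{(N)}$, polyhomogeneous jointly in $x$ and $\tau$ (see Section \ref{sec:cusp}), such that $|u_\beta-u^{(N)}|\le C_N\beta^N$ on $M\setminus D$ for small $\beta$. Near $D$, $u_\beta=\kappa x\log x+O(x)$.

(2) In a fixed chart, let $\varphi_\beta$ be the potential of $\omega_\beta$ that solves \eqref{eq:main} with $\lambda=1$, $h=0$. After a fixed dilation, Theorems \ref{thm:main} and \ref{thm:conv} apply to $\varphi_\beta$ with constants independent of $\beta$. Each coefficient $c_{00j}$ has a complete asymptotic expansion in terms $\beta^\mu(\log\beta)^k$, valid in every $C^k$ norm, and
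\[
c_{00j}=\frac2j+2\kappa\,\beta\log\beta+O(\beta),\qquad j\ge1 .
\]
\end{thm}

The other monomials are $O(\beta^\infty)$ on the tube of convergence. For a plane curve of degree $d\ge4$ we have $\kappa=2d/(3d-9)\ne0$. Thus logarithms do occur, but in the angle and not in the distance to $D$. We do not address smooth dependence on $\beta$ at positive angles, or the existence of global metrics with $\beta>1$.

\section{Preliminaries}

\subsection{Coordinates}
On the universal cover of the punctured disc we use
\[
v=z^\beta=\rho e^{i\vartheta},\qquad \vartheta=\beta\theta .
\]
In the coordinates $(v,\xi)$ the model metric is Euclidean. We write $\nabla$ and $\Delta$ for its gradient and Laplacian, $\nabla_\xi$ for real tangential derivatives, and $g$ for the complex Hessian of $\varphi$ in these coordinates. Then
\begin{equation}\label{eq:v}
\log\det g=\lambda\varphi+h,\qquad \Lambda^{-1}\le g\le\Lambda .
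\end{equation}
Quantities such as $\varphi_v$ live on the cover. A turn around $D$ multiplies them by a unit constant, so their norms are single-valued.

To \emph{dilate} by $r$ means to pull back by $(v,\xi)\mapsto(rv,r\xi)$ and replace $\varphi,\lambda$ by $r^{-2}\varphi,r^2\lambda$. If $r$ is bounded below uniformly, this preserves our hypotheses after a uniform increase of $\Lambda$.

The function $\log\rho$ is pluriharmonic and tends to $-\infty$ at $D$. By adding a small multiple of it, we may ignore $D$ whenever we apply the maximum principle to a bounded function.

\subsection{Elementary estimates}

\begin{lem}\label{lem:int}
For $r<1$ we have $|\nabla^kg|+|\nabla^k\varphi|+|\nabla^k\nabla_\xi^lh|\le C\rho^{-k}$ on $P_r^*$, where $C$ is uniform apart from its dependence on $r$.
\end{lem}

\begin{proof}
Since $v\partial_v=\beta^{-1}z\partial_z$, applying $k\ge1$ of the fields $v\partial_v$, $\bar v\partial_{\bar v}$ to $\nabla^l_\xi h$ gives $O(\beta^{-k}\rho^{1/\beta})$. This is uniformly bounded for $\rho\le(1+r)/2$, which proves the bound for $h$.

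Rescale a ball of radius $c\rho$ in the cover to unit size. There $\varphi$ is bounded with bounded Laplacian, so $\lambda\varphi+h$ is bounded in $C^{1,1/2}$. The closed form with coefficients $g_{i\bar j}$ is bounded, so it has a bounded potential on a smaller ball. A bounded solution of a complex Monge-Amp\`ere equation with bounded Laplacian and positive H\"older right hand side has an interior $C^{2,\alpha}$ bound \cite{Wa}. Schauder estimates give the rest.
\end{proof}

\begin{lem}\label{lem:bar}
Let $w$ be bounded with $\Delta_gw\ge0$ on $\{0<\rho\le\epsilon,\ |\xi|\le1\}$, where $\epsilon<1$ and $\Lambda^{-1}\le g\le\Lambda$. Suppose $w\le B$ on this set and $w\le A\le B$ where $\rho=\epsilon$. Then $w\le A+C\epsilon^2(B-A)$ on $P^*_\epsilon$.
\end{lem}

\begin{proof}
Compare with the supersolution $A+(B-A)\big(|\xi|^2+n\Lambda^2(\epsilon^2-\rho^2)\big)$.
\end{proof}

The next lemma is stated on the cover, so it does not involve $\beta$.

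\begin{lem}\label{lem:dbar}
Let $f(v)$ be smooth on the cover of $\{0<\rho\le R\}$ with $|f|\le A(R/\rho)^{1/2}$. There is a function $\mathcal Kf$ with $\partial_{\bar v}\mathcal Kf=f$ and $|\mathcal Kf|\le CAR$, where $C$ is absolute. If $f$ is single-valued, so is the form $\mathcal Kf\,dv$. Moreover, every bounded solution of $\partial_{\bar v}w=f$ satisfies
\[
\sup|w|\le\sup_{\rho=R}|w|+CAR .
\]
\end{lem}

\begin{proof}
Take $R=1$ and $\zeta=\log v$. The equation is $\partial_{\bar\zeta}w=\bar vf$, and $|\bar vf|\le Ae^{\operatorname{Re}\zeta/2}$ on the left half-plane. Extend $\bar vf$ by zero and convolve it with
\[
k(\zeta)=\frac1{\pi\zeta}\Big(\frac{e^{\zeta/4}-1}{\zeta/4}\Big)^2,\qquad |k(\zeta)|\le\frac{C\max\{1,e^{\operatorname{Re}\zeta/2}\}}{|\zeta|(1+|\zeta|)^2}.
\]
This kernel is a fundamental solution of $\partial_{\bar\zeta}$, and its bound gives $|\mathcal Kf|\le CA$. Convolution commutes with translation by $2\pi i\beta$, which gives the second claim. The last claim is the Phragm\'en-Lindel\"of principle for $w-\mathcal Kf$.
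\end{proof}

\begin{lem}\label{lem:lip}
There are uniformly bounded holomorphic functions $p_a(\xi)$ on $|\xi|<7/8$ such that $\Pi=2\operatorname{Re}\sum_{0<a<\beta}p_a(\xi)z^a$ satisfies $|\nabla(\varphi-\Pi)|\le C$ on $P^*_{3/4}$.
\end{lem}

\begin{proof}
On each slice $v=\text{const}$, both $\varphi$ and its Laplacian are bounded, so $\nabla_\xi\varphi$ is bounded. Now fix $\xi$ and take $R=7/8$. By Lemmas \ref{lem:int} and \ref{lem:dbar}, $v(\varphi_v-\mathcal K\varphi_{v\bar v})$ is a bounded holomorphic function of $z$, say $\sum_{a\ge0}b_a(\xi)z^a$. For $a<\beta$,
\[
b_a=\lim_{\rho\to0}\frac1{2\pi}\int z^{-a}v\varphi_v\,d\theta
\]
uniformly in $\xi$. For $a=0$ this is the limit of $\frac12\rho\partial_\rho$ of the circle average of $\varphi$. It vanishes because $\varphi$ is bounded.

Since $\varphi_{v\bar\xi}$ is bounded, $\partial_{\bar\xi}$ of the integral is $O(\rho^{1-a/\beta})$. So $b_a$ is holomorphic for $a<\beta$. There are at most $\Lambda$ such terms, and Cauchy's estimate bounds each of them. By the Schwarz lemma, $|\sum_{a\ge\beta}b_az^a|\le C\rho$. Take $p_a=\beta b_a/a$.
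\end{proof}

The function $\Pi$ is pluriharmonic and vanishes if $\beta\le1$. Replace $\varphi,h$ by $\varphi-\Pi$, $h+\lambda\Pi$. Then move a given point $(0,\xi_0)$ with $|\xi_0|\le1/2$ to the origin, and dilate. In Sections \ref{sec:tan} and \ref{sec:exp} we may therefore assume
\begin{equation}\label{eq:lip}
|\nabla\varphi|\le\Lambda\quad\text{on }P_1^*.
\end{equation}
It suffices to prove Theorems \ref{thm:main} and \ref{thm:conv} on $P_r^*$ for some uniform $r$, because Lemma \ref{lem:int} covers the region $\rho\ge r$.

\subsection{The complex Monge-Amp\`ere equation}
Let $\gamma=(\varphi_{k\bar l})$ be the tangential block of $g$. Taking the Schur complement turns \eqref{eq:v} into
\begin{equation}\label{eq:G}
\varphi_{v\bar v}=\cN(\varphi):=\gamma^{k\bar l}\varphi_{v\bar l}\varphi_{k\bar v}+\frac{e^{\lambda\varphi+h}}{\det\gamma}.
\end{equation}
With $\Theta=v\partial_v$ and $\bar\Theta=\bar v\partial_{\bar v}$, this reads
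\begin{equation}\label{eq:T}
\Theta\bar\Theta\varphi=N(\varphi):=\gamma^{k\bar l}(\Theta\varphi_{\bar l})(\bar\Theta\varphi_k)+\rho^2\frac{e^{\lambda\varphi+h}}{\det\gamma}.
\end{equation}

\section{Tangential estimates for $\varphi$}\label{sec:tan}

\begin{thm}\label{thm:tan}
Assume \eqref{eq:lip}. There are uniform $r_0$ and $C_k$ such that
\[
|\nabla_\xi^k\varphi|+|\nabla\nabla_\xi^k\varphi|+|\nabla_\xi^k\varphi_{v\bar v}|\le C_k\quad\text{on }P^*_{r_0}.
\]
In the analytic case $C_k\le C^{k+1}k!$ with $C$ uniform.
\end{thm}

\subsection{Approximation by a flat metric}

\begin{lem}\label{lem:flat}
For every $\delta\in(0,1/2)$ there is a uniform $r_\delta>0$ with the following property. For some $r\in[r_\delta,\delta]$ there is a metric
\[
\hat g=a|dv|^2+|d\xi+B(v)\,dv|_\Gamma^2
\]
with $|g-\hat g|\le\delta$ on $P_r^*$. Here $a>0$ and the Hermitian form $\Gamma$ are constant, and $B\,dv$ is holomorphic and single-valued. Moreover $C^{-1}\le\hat g\le C$, with $C$ uniform and independent of $\delta$.
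\end{lem}

\begin{proof}
Let $f=\lambda\varphi+h$ and $\eta=|z|^2+\rho^2+|\xi|^2$. Then $\pm\ddb f\le C\ddb\eta$. If $\hat g$ is a flat K\"ahler metric uniformly equivalent to $g$, differentiating \eqref{eq:v} twice gives $\Delta_g\tr_{\hat g}g\ge\Delta_{\hat g}f+c|\hat\nabla g|^2$. Since $\eta$ is plurisubharmonic, $\Delta_{\hat g}\eta\le C\Delta_g\eta$. Hence, for a uniform $C_0$,
\begin{equation}\label{eq:sub}
\Delta_g(\tr_{\hat g}g+C_0\eta)\ge c|\hat\nabla g|^2,\qquad \Delta_g(-f+C_0\eta)\ge0 .
\end{equation}

Suppose that the lemma fails with $r_\delta=1/i$ for a solution with metric $g_i$ and angle $2\pi\beta_i$. Put $T_i=\tr g_i+C_0\eta$ and $m_i(r)=\sup_{P_r^*}T_i$. Fix $\epsilon_0$ with $C\epsilon_0^2\le1/2$ in Lemma \ref{lem:bar}. As $m_i$ is monotone and uniformly bounded, there are $r_i\in[i^{-1/2},i^{-1/4}]$ with $m_i(2r_i)-m_i(\epsilon_0r_i)\to0$.

Dilate by $r_i$. The pulled back functions $\eta$ tend to $0$ uniformly on $P_2$, because $\beta_i\le\Lambda$. By Lemma \ref{lem:bar}, the maximum of $T_i$ on $\{\rho=\epsilon_0,|\xi|\le1\}$ is within $o(1)$ of $\sup_{P_2^*}T_i$. After a rotation, it is attained at $\vartheta=0$.

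By Lemma \ref{lem:int}, a subsequence of $g_i$ converges smoothly on compact subsets of the cover of $P_2^*$ to some $g_\infty$. The function $\tr g_\infty$ has an interior maximum and satisfies $\Delta_{g_\infty}\tr g_\infty\ge c|\nabla g_\infty|^2$. Hence $g_\infty$ is a constant matrix, which we write as $a|dv|^2+|d\xi+B_\infty dv|^2_\Gamma$. For each $\epsilon>0$ the convergence is uniform on $\{\rho=\epsilon,\ |\xi|\le1,\ |\vartheta|\le\pi\Lambda\}$, and this set covers a full turn around $D$.

Let $\chi(\xi)$ be a cutoff function of integral one in the unit ball. Define the vector $b_i(v)$ by
\[
\Gamma_{k\bar l}\,b_i^k(v)=\int\chi(\xi)\,(g_i)_{v\bar l}(v,\xi)\,d\xi .
\]
It is bounded for all $\rho$. Since $\partial_{\bar v}g_{v\bar l}=\partial_{\bar l}g_{v\bar v}$, integration by parts gives $|\partial_{\bar v}b_i|\le C$. On $\rho<2\epsilon$ put $B_i=b_i-\mathcal K\partial_{\bar v}b_i$. Then $B_i\,dv$ is holomorphic and single-valued, and $|B_i-b_i|\le C\epsilon$. The metric $\hat g_i=a|dv|^2+|d\xi+B_idv|_\Gamma^2$ is flat, uniformly equivalent to $g_i$, and has determinant $\det g_\infty$.

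On $\{\rho=\epsilon,|\xi|\le1\}$ we have $|g_i-\hat g_i|\le C\epsilon+o(1)$. Lemma \ref{lem:bar}, applied to the two functions in \eqref{eq:sub}, gives
\[
\tr_{\hat g_i}g_i-n-\log\frac{\det g_i}{\det\hat g_i}\le C\epsilon+o(1)\quad\text{on }P^*_\epsilon .
\]
The left side is the sum of $\mu-1-\log\mu$ over the eigenvalues $\mu$ of $g_i$ relative to $\hat g_i$. So $|g_i-\hat g_i|\le C\sqrt\epsilon+o(1)$ on $P^*_\epsilon$. Fix $\epsilon$ with $C\sqrt\epsilon<\delta/2$. Then the lemma holds for large $i$ with $r=\epsilon r_i\ge1/i$, a contradiction.
\end{proof}

Take $\sqrt a\,v$ and $\Gamma^{1/2}(\xi+\int_0^vB\,dv)$ as new coordinates, and dilate by a small uniform multiple of $r$. The integral is a holomorphic function of $z$. The Jacobian is bounded and independent of $\xi$, so it suffices to prove Theorem \ref{thm:tan} in the new coordinates.

In the rest of this section $C$ is independent of $\delta$, while $C_\delta$ may depend on it. Cauchy's estimate gives $|B'|\le C/\rho$. So \eqref{eq:v} holds on $P_1^*$ with
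\[
|g-I|+|\lambda|\le C\delta,\qquad|\nabla g|\le C/\rho,\qquad|\varphi|+|\nabla\varphi|\le C_\delta .
\]
About $h$ we shall use only the bounds on $\nabla_\xi^kh$ and $\rho\nabla\nabla_\xi^kh$, which persist.

\subsection{A H\"older estimate along the divisor}
Define
\[
\|u\|_Y=\sup_v\|u(v,\cdot)\|_{C^{1/2}},\qquad \|u\|_X=\|u\|_Y+\|\nabla u\|_Y+\|\nabla\nabla_\xi u\|_Y+\|u_{v\bar v}\|_Y .
\]
The space $Y$ is an algebra, and $\|u\|_X$ controls the complex Hessian of $u$ in $Y$. Suppose $U$ has compact support in $P_1$, is smooth off $D$, and has bounded gradient. Lemma \ref{lem:lin} in the Appendix states that
\begin{equation}\label{eq:lin}
\|\nabla U\|_Y\le C\sup\rho^{1/2}|\Delta U|,\qquad\|U\|_X\le C\|\Delta U\|_Y .
\end{equation}

\begin{lem}\label{lem:X}
If $\delta$ is a small uniform constant, then $\|\varphi\|_{X(P_{1/2})}\le C_\delta$.
\end{lem}

\begin{proof}
On each slice $v=\text{const}$, the $C^{1/2}$ norm of $g$ is at most $C\rho^{-1/2}$ by interpolation. The bounded functions $\varphi_v$ and $\varphi_k$ have entries of $g$ as their $\bar\partial_\xi$ derivatives. The Schauder estimate for $\bar\partial_\xi$ on the slice gives
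\begin{equation}\label{eq:half}
|\nabla\nabla_\xi\varphi|\le C_\delta\rho^{-1/2}\quad\text{on }P^*_{9/10}.
\end{equation}

For a small tangential vector $e$, let $u=(\varphi(v,\xi+e)-\varphi(v,\xi))/|e|$. Then $Lu=\lambda u+h^e$. Here $h^e$ is the difference quotient of $h$, and the coefficient matrix of $L=A^{i\bar j}\partial_i\partial_{\bar j}$ is the average of $g^{-1}$ along the segment from $g$ to its translate. Thus $|A-I|\le C\delta$ and $|\nabla A|\le C/\rho$. We have $|u|\le C_\delta$ and $|\nabla u|\le C_\delta\rho^{-1/2}$. Interior estimates on balls of radius $c\rho$ then give $|\nabla^2u|\le C_\delta\rho^{-3/2}$.

Let $U=\chi u$, where $\chi(\rho^2,\xi)$ is supported in $P_{3/4}$ and equals $1$ on $P_{1/2}$. Then $LU=F$ with $|F|+\rho|\nabla F|\le C_\delta\rho^{-1/2}$. For each fixed $e$, the gradient of $U$ is bounded, and by \eqref{eq:half}
\[
E=\sup\rho^{1/2}\big(|\nabla\nabla_\xi U|+|U_{v\bar v}|\big)
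\]
is finite. The first inequality in \eqref{eq:lin} gives
\begin{equation}\label{eq:gradU}
\|\nabla U\|_Y\le C\delta E+C_\delta .
\end{equation}

Differentiating the equation gives $|L\nabla_\xi U|\le(CE+C_\delta)\rho^{-3/2}$. On a ball of radius $c\rho$, the oscillation of $\nabla_\xi U$ is at most $CE\rho^{1/2}$. The interior $C^{1,1/2}$ estimate therefore bounds the $C^{1/2}$ seminorm of $\nabla\nabla_\xi U$ on the half ball by $(CE+C_\delta)\rho^{-1}$. Compare $\nabla_\xi\nabla U$ with the difference quotient of $\nabla U$ of step $\delta\rho$. With \eqref{eq:gradU}, we find
\[
\rho^{1/2}|\nabla\nabla_\xi U|\le\delta^{-1/2}(C\delta E+C_\delta)+\delta^{1/2}(CE+C_\delta).
\]
The equation $LU=F$ bounds $U_{v\bar v}$ in the same way. So $E\le C\delta^{1/2}E+C_\delta$, and $E\le C_\delta$ if $\delta$ is small. Letting $e\to0$ in \eqref{eq:gradU} bounds $\nabla\nabla_\xi\varphi$ in $Y$. Finally \eqref{eq:G} bounds $\varphi_{v\bar v}$ in $Y$.
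\end{proof}

\subsection{The proof of Theorem \ref{thm:tan}}
After one more uniform dilation, $\|g-I\|_{Y(P_1)}\le C\delta$. Fix $\delta$ so small that \eqref{eq:lin} gives, by absorption,
\begin{equation}\label{eq:sch}
\|U\|_X\le C\|(\Delta_g-\lambda)U\|_Y
\end{equation}
for compactly supported $U\in X$, and likewise with $L$ in place of $\Delta_g$.

Suppose that $\nabla_\xi^j\varphi$ is bounded in $X$ on some $P_r$, for all $j\le k$. Let $u$ be a tangential difference quotient of $\nabla_\xi^k\varphi$. Then $u$ and $\nabla u$ are bounded in $Y$ independently of the step. The $k$ times differentiated equation shows the same for $\Delta_gu$, or for $Lu$ if $k=0$. Applying \eqref{eq:sch} to a cutoff of $u$ bounds $\nabla_\xi^{k+1}\varphi$ in $X$ on any smaller $P_{r'}$. By induction, all $\nabla^k_\xi\varphi$ are uniformly bounded in $X(P_{3/4})$. This proves the first claim.

In the analytic case we use a parameter trick, as in \cite{An}. Fix a real unit tangential vector $e$, and a cutoff $\chi(\rho^2,\xi)$ supported in $P_{1/2}$ and equal to $1$ on $P_{1/4}$. Let
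\[
\Psi_w(v,\xi)=(v,\xi+w\chi e),\qquad U_w=\varphi\circ\Psi_w-\varphi .
\]
Under $\Psi_w$, the field $\partial_i$ pulls back to $\mathcal D_i=\partial_i-w\chi_i(1+w\partial_e\chi)^{-1}\partial_e$, and similarly for $\partial_{\bar j}$. Hence $\mathcal F(w,U_w)=0$, where
\[
\mathcal F(w,U)=\log\det\big(\mathcal D_i\mathcal D_{\bar j}(\varphi+U)\big)-\lambda(\varphi+U)-h\circ\Psi_w .
\]
The operators $\mathcal D_i\mathcal D_{\bar j}$ involve only $\partial_i\partial_{\bar j}$, $\nabla\partial_e$ and $\partial_e$. So $\mathcal F$ is a bounded holomorphic map into $Y$ on a uniform ball of pairs $(w,U)$, with $w\in\C$ and $U\in X$ supported in $\overline{P}_{1/2}$. Its derivative in $U$ at the origin is $\Delta_g-\lambda$.

The Taylor coefficients of $U_w$ are $V_k=\chi^k\partial_e^k\varphi/k!\in X$, for $k\ge1$. Compare powers of $w$ in $\mathcal F(w,U_w)=0$, and use \eqref{eq:sch} and Cauchy's estimates for $\mathcal F$. The formal series $\mathcal A(w)=\sum\|V_k\|_Xw^k$ is then majorized, coefficient by coefficient, by
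\[
\sum_{(i,j)\ne(0,0),(0,1)}C^{i+j}w^i\mathcal A(w)^j .
\]
By induction, $\mathcal A$ is majorized by the solution of the corresponding equality that vanishes at $w=0$. That solution is analytic by the implicit function theorem. So $\|V_k\|_X\le C^k$ for every $e$, and polarization gives the second claim.\qed

\section{Expansion}\label{sec:exp}

\subsection{Formal consideration}
Consider series $\Phi=\sum c_{abj}(\xi)z^a\bar z^b\rho^{2j}$ in which $z$, $\bar z$ and $\rho^2$ are independent variables. We require $\ddb c_{000}>0$, and that no term has degree in $(0,1)$. The operators $\Theta$ and $\bar\Theta$ multiply a monomial by $j+a/\beta$ and $j+b/\beta$ respectively. We define $N(\Phi)$ by \eqref{eq:T}, using the Taylor series of $h$ in $z,\bar z$. The monomials $z^a$ and $\bar z^b$, including $1$, are called \emph{free}. We need three facts.
\begin{enumerate}[(F1)]
\item $N(\Phi)$ contains no free monomial. Indeed, $\Theta\Phi$ lies in the ideal $(z,\rho^2)$ and $\bar\Theta\Phi$ lies in $(\bar z,\rho^2)$. So $N(\Phi)$ lies in $(z\bar z,\rho^2)$.
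\item The operator $\Theta\bar\Theta$ kills the free monomials. On all the others its eigenvalue is at least $\Lambda^{-2}$.
\item For $q\ge1$, the terms of $N(\Phi)$ of degree $<q+1$ depend only on the terms of $\Phi$ of degree $<q$. This is because $\Theta\Phi$ and $\bar\Theta\Phi$ start in degree at least $1$.
\end{enumerate}
It follows that a formal solution of $\Theta\bar\Theta\Phi=N(\Phi)$ is determined by its free terms. By (F2), no small divisors appear when two degrees approach each other.

\subsection{Finite expansion}
Following \cite{YZ}, we write $u\in\tO(q)$ if
\[
|(\rho\partial_\rho)^{k_1}\partial_\vartheta^{k_2}\nabla_\xi^{k_3}u|\le C\rho^q\quad\text{on }P_r^*
\]
for all $k_1,k_2,k_3$. We require the constants and the radius $r\le1/2$ to be uniform. A monomial of degree at least $q$ lies in $\tO(q)$, because $p^k\rho^{p-q}\le C(k,q)$ for $p\ge q$ and $\rho\le1/2$. The number of monomials of degree less than $q$ is uniformly bounded.

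\begin{lem}\label{lem:start}
The restriction $\varphi_0=\varphi|_D$ has uniformly bounded derivatives, and $\varphi-\varphi_0\in\tO(1)$. In the analytic case this remains true for the real coordinates of $\xi$ in a complex polydisc of uniform radius $d_0$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:tan}, each $\nabla_\xi^k\varphi$ is Lipschitz. So $u=\varphi-\varphi_0$ satisfies $|\nabla_\xi^ku|+|\Theta\nabla_\xi^ku|\le C\rho$. Regard \eqref{eq:T} and its tangential derivatives as Poisson equations on small discs in the variable $\log v$. The right hand sides are $O(\rho^2)$, so every $\nabla_\xi^ku$ is $O(\rho)$ in $C^{1,1/2}$. If they are all $O(\rho)$ in $C^{j,1/2}$, then the right hand sides are $O(\rho^2)$ in $C^{j-1,1/2}$, and Schauder estimates gain one derivative.

In the analytic case, the Taylor series in $\xi$ extends $\varphi$, its bounds and the equation to a complex polydisc on which $\gamma^{-1}$ is bounded. The same argument applies there.
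\end{proof}

\begin{lem}\label{lem:ode}
Let $q\ge1$, $u\in\tO(q)$ and $\Theta\bar\Theta u\in\tO(q+1)$. Then
\[
u=\sum_{q\le|l|/\beta<q+1/2}b_l(\xi)\rho^{|l|/\beta}e^{il\theta}+\tO(q+\tfrac12),
\]
where the $b_l$ have uniformly bounded derivatives.
\end{lem}

\begin{proof}
Put $s=\log\rho$, so that $4\Theta\bar\Theta=\partial_s^2+\partial_\vartheta^2$. With $\nu=|l|/\beta$, the $l$-th Fourier coefficient satisfies $u_l''-\nu^2u_l=F_l=O(e^{(q+1)s})$. If $\nu<q+1/2$, the particular solution
\[
\int_{-\infty}^s\frac{\sinh\nu(s-s')}{\nu}F_l(s')\,ds'
\]
is $O(e^{(q+1)s})$ uniformly in $\nu$. It differs from $u_l$ by a bounded homogeneous solution $b_le^{\nu s}$. Evaluation at $\rho=r$ bounds $b_l$, and $b_l=0$ if $\nu<q$.

Let $y(s)$ be the $L^2$ norm of the sum of the other modes, for the probability measure on the circle. Where $y>0$ we have $y''\ge(q+\frac12)^2y-Ce^{(q+1)s}$. Comparison with $C'(C''e^{(q+1/2)s}-e^{(q+1)s})$ gives $y\le Ce^{(q+1/2)s}$.

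The integral of a nonnegative periodic function over a unit interval in $\vartheta$ is at most $1+2\pi\Lambda$ times its mean. So the remainder is $O(\rho^{q+1/2})$ in $L^2$ on small discs in $\log v$, and interior estimates bound all its derivatives. The same argument applies to $\nabla_\xi^ku$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
We prove the following for $q=1,\frac32,2,\dots$. There is a polynomial $\Phi$ as in Section 4.1, with terms of degree $<q$ and uniformly bounded coefficients, such that
\[
\varphi=\Phi+\tO(q),\qquad \Theta\bar\Theta\Phi=N(\Phi)\ \text{ in degrees }<q .
\]
For $q=1$, take $\Phi=\varphi_0$ and use Lemma \ref{lem:start}.

Assume the statement for $q$. We have $\varphi-\varphi_0\in\tO(1)$ and $z\in\tO(1/\Lambda)$. So Taylor's formula, of uniformly bounded order, shows that $\gamma^{-1}$ and $e^{\lambda\varphi+h}/\det\gamma$ agree modulo $\tO(q)$ with the truncations of their formal series. Also $\Theta\varphi,\bar\Theta\varphi\in\tO(1)$. Hence
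\[
N(\varphi)=\big(\text{terms of }N(\Phi)\text{ of degree}<q+1\big)+\tO(q+1).
\]
By (F1) and (F2), the terms of $N(\Phi)$ with degree in $[q,q+1)$ equal $\Theta\bar\Theta\Psi$. Here $\Psi$ is a polynomial with the same monomials and uniformly bounded coefficients. Lemma \ref{lem:ode} applies to $\varphi-\Phi-\Psi$.

Add to $\Phi$ the free terms given by that lemma and the terms of $\Psi$ of degree $<q+\frac12$. By (F3), the new polynomial satisfies the statement for $q+\frac12$. For any other value of $q$, expand further and discard the terms of degree $\ge q$.

The coefficient $c_{l00}$ is the limit of $\rho^{-l/\beta}$ times the $l$-th Fourier coefficient of $\varphi$, and $c_{0l0}$ is its conjugate. These determine all the other coefficients. So the expansions constructed near different points of $D$ agree.\qed

\subsection{The proof of Theorem \ref{thm:conv}}
Let $y\in\mathbb R^{2n-2}$ be the real coordinates of $\xi$, let $\gamma_0$ be the value of $\gamma$ at the origin, and let $W=\varphi_{v\bar v}$. The expression $\cN$ is a power series in two groups of variables,
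\begin{equation}\label{eq:groups}
(z,\ \bar z,\ y,\ \gamma-\gamma_0)\quad\text{and}\quad(\varphi,\ \nabla_y\varphi_v,\ \nabla_y\varphi_{\bar v}).
\end{equation}
It has a uniform radius of convergence in the first group and is entire in the second. Hence there is a uniform $\epsilon_1$ with the following property. In any commutative Banach algebra, $\cN$ is bounded and Lipschitz on each set where the first group has norm at most $\epsilon_1$ and the second is bounded. We shall use three such algebras. In each, the radius in $y$ shrinks along characteristics, as in the abstract Cauchy-Kowalevski theorem \cite{Ni}.

\smallskip
\emph{Step 1. Bounds for the Fourier coefficients.}
Write functions on the cover as $u=\sum u_{\mu\alpha}(\rho)e^{i\mu\vartheta}y^\alpha$, with real frequencies $\mu$. For $\ell,m\ge1$ put $\nu(\mu)=\min\{|\mu|,\ell\}$ and
\[
\|u\|_m=\sum_{\mu,\alpha}d^{|\alpha|}\sup_{0<\rho\le s\le\min\{r,m\rho\}}\Big(\frac s\rho\Big)^{\nu(\mu)}e^{-|\alpha|(s-\rho)/r}|u_{\mu\alpha}(\rho)| .
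\]
This is an algebra norm because $\nu$ is subadditive. We have $\|z\|_m\le r^{1/\Lambda}$, and
\begin{equation}\label{eq:cont}
\|u\|_m\le\|u\|_{m'}\le(m'/m)^\ell\|u\|_m\quad\text{for }m\le m'.
\end{equation}

The frequencies of $\varphi$ and of each of its derivatives lie in a coset of $\beta^{-1}\mathbb Z$, on which $\sum(1+\mu^2)^{-1}\le C(\Lambda)$. So for $d\le d_0/2$ and small $r$, Lemma \ref{lem:start} and \eqref{eq:G} bound the norms $\|\cdot\|_1$ of $\varphi,\varphi_v,\varphi_{\bar v},W$ and of their first two $y$-derivatives. They also give $\|\nabla_y^2\varphi-\nabla_y^2\varphi(0)\|_1\le C(r+d)$.

We claim that if $\partial_{\bar v}w=F$ or $\partial_vw=F$, then
\begin{equation}\label{eq:char}
\|w\|_m\le\|w\|_1+2r\|F\|_m,\qquad\|\partial_{y_j}w\|_m\le\|\partial_{y_j}w\|_1+\frac{2er}d\|F\|_m .
\end{equation}
By symmetry it suffices to treat $\partial_{\bar v}$. Fix $\alpha$ and omit it from the notation. Then $w_\mu'-\mu w_\mu/\rho=2F_{\mu+1}$. Let $A$ be the supremum attached to $F_{\mu+1}$ in the norm, and let $(\rho,s)$ be an admissible pair.

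If $\mu\ge0$, integrate from $s$:
\[
w_\mu(\rho)=(\rho/s)^\mu w_\mu(s)-2\int_\rho^s(\rho/\rho')^\mu F_{\mu+1}(\rho')\,d\rho' .
\]
Estimate $F_{\mu+1}$ using the admissible pair $(\rho',s)$ and the inequalities $\nu(\mu)\le\mu$ and $\nu(\mu)\le\nu(\mu+1)$. Substitute $p=s-\rho'$.

If $\mu<0$, integrate from $t=\rho^2/s$:
\[
w_\mu(\rho)=(t/\rho)^{|\mu|}w_\mu(t)+2\int_t^\rho(\rho'/\rho)^{|\mu|}F_{\mu+1}(\rho')\,d\rho' .
\]
Use the admissible pair $(\rho',\rho'^2/t)$ and the inequalities $\nu(\mu)\le|\mu|$ and $\nu(\mu)\le\nu(\mu+1)+1$. Substitute $p=\rho'^2/t-\rho'$, noting that $dp\ge(\rho'/t)\,d\rho'$.

In both cases we obtain
\[
(s/\rho)^{\nu(\mu)}|w_\mu(\rho)|\le\sup|w_\mu|+2A\int_0^{s-\rho}e^{|\alpha|p/r}\,dp .
\]
The integral is at most $re^{|\alpha|(s-\rho)/r}/\max\{1,|\alpha|\}$. Summing over $\mu$ and $\alpha$ proves \eqref{eq:char}.

Suppose now that $\|W\|_m\le2K$. Apply \eqref{eq:char} first to $\varphi_v$ and $\varphi_{\bar v}$, then to $\varphi$, and then to $\nabla_y\varphi-\nabla_y^2\varphi(0)y$. The second group in \eqref{eq:groups} has norm at most $C+CKr/d$, and
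\[
\|\gamma-\gamma_0\|_m\le C(r+d)+C(r/d)(1+Kr/d).
\]
Choose $K\ge\|W\|_1$ to bound $\cN$ when the first group has norm at most $\epsilon_1$ and the second at most $C+1$. Then choose $d$ small, and finally $r$ small. By \eqref{eq:G}, the bound $\|W\|_m\le2K$ now implies $\|W\|_m\le K$. The norm is finite and continuous in $m$ by \eqref{eq:cont}, so $\|W\|_m\le K$ for all $m$ and $\ell$. Letting $m,\ell\to\infty$ and taking $s=r$, we get
\begin{equation}\label{eq:wiener}
\sum_{\mu,\alpha}(d/e)^{|\alpha|}\sup_{\rho\le r}(r/\rho)^{|\mu|}|u_{\mu\alpha}(\rho)|\le C\quad\text{for }u=\varphi,\ \varphi_v,\ \varphi_{\bar v},\ W .
\end{equation}

\smallskip
\emph{Step 2. A Goursat problem.}
For $0<s,t\le r$ put $u^\#_{\mu\alpha}(s,t)=(s/t)^{\mu/2}u_{\mu\alpha}(\sqrt{st})$. This operation respects products. It turns $v,\bar v$ into $s,t$, and $\partial_v,\partial_{\bar v}$ into $\partial_s,\partial_t$, with the obvious shift of $\mu$. By \eqref{eq:wiener} it gives bounded functions for $u=\varphi,\varphi_v,\varphi_{\bar v},W$. Let $I_s=\int_0^s$ and $I_t=\int_0^t$. Computing the limits at $s=0$ and $t=0$, we find
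\[
\varphi^\#=(\varphi^{free})^\#+I_sI_tW^\# .
\]
Here $\varphi^{free}$ is the sum of the free terms of the expansion, with coefficients $f_{\mu\alpha}=\lim_{\rho\to0}\rho^{-|\mu|}\varphi_{\mu\alpha}$. We have $\sum|f_{\mu\alpha}|r^{|\mu|}(d/e)^{|\alpha|}\le C$, and $f_{\mu\alpha}=0$ for $0<|\mu|<1$.

Let $r'\le r/2$ and $d'\le d/6$. Let $\mathcal B$ be the algebra of families of bounded continuous functions $U_{\mu\alpha}(s,t)$ with finite norm
\[
\|U\|=\sum_{\mu,\alpha}d'^{|\alpha|}\sup_{0<s,t\le r'}e^{-|\alpha|(s+t)/r'}|U_{\mu\alpha}(s,t)| .
\]
Let $\mathcal B'$ be the algebra of formal series in the monomials $z^a\bar z^bv^i\bar v^jy^\alpha$, where $a,b\ge0$, $i,j\in\mathbb Z$, $i+a/\beta\ge0$ and $j+b/\beta\ge0$. Its norm is the sum of the $\mathcal B$-norms of the individual terms. The operators $I_s,I_t$ act on both algebras. The natural homomorphism $\mathcal B'\to\mathcal B$ commutes with them and does not increase norms.

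Integrating the exponential weight, as above, gives in both algebras
\[
\|I_sU\|\le r'\|U\|,\qquad\|\partial_{y_j}I_sU\|\le e^2(r'/d')\|U\|,
\]
and likewise for $I_t$. For $\varphi^{free}$, the second group in \eqref{eq:groups} is uniformly bounded, and the first tends to zero with $r'+d'$. Choose a large uniform $K'\ge\|W^\#\|$, then $d'$ small, and then $r'$ small. The map
\[
U\mapsto\cN(\varphi^{free}+I_sI_tU)
\]
is then a contraction of the ball of radius $K'$ in both $\mathcal B$ and $\mathcal B'$.

Its fixed point in $\mathcal B$ is $W^\#$, which is therefore the image of its fixed point $U$ in $\mathcal B'$. The iteration preserves the series with $i=j\ge-1$. So $\Phi=\varphi^{free}+I_sI_tU$ is a series in $z,\bar z,\rho^2,y$, and on $s=t$ its sum is $\varphi$. It is a formal solution with the same free terms as the expansion in Theorem \ref{thm:main}, so the two coincide. Evaluating the weights at $s=t=r'$ gives the asserted bound.\qed

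\subsection{The proof of Corollary \ref{cor:curv}}
In the coordinates $(v,\xi)$,
\[
R_{i\bar jk\bar l}=-\varphi_{i\bar jk\bar l}+g^{a\bar b}\varphi_{ik\bar b}\varphi_{\bar j\bar la}.
\]
Use Theorem \ref{thm:main} with $q=4$. The remainder has bounded derivatives up to order four. Each monomial is $v^p\bar v^{p'}$, with exponents of the form $j+a/\beta$. Since $\beta\le1$, such an exponent is $0$, $1$, $1/\beta$ or at least $2$.

So derivatives of $\varphi$ containing at most one $\partial_v$ and at most one $\partial_{\bar v}$ are bounded. If exactly one of these two occurs twice, the bound is $C(1+(1-\beta)\rho^{1/\beta-2})$. This gives the estimate for every component with a tangential index. The remaining component $R_{v\bar vv\bar v}$ is determined by these and by the bounded quantity $Ric_{v\bar v}=-(\lambda\varphi+h)_{v\bar v}$.

If $\beta\le1/(k+2)$, every exponent is an integer or at least $k+2$. Take $q=2k+4$. Then all derivatives of $\varphi$ with at most $k+2$ holomorphic and $k+2$ antiholomorphic indices are bounded. The tensor $\nabla^kRm$ is a polynomial in these and $g^{-1}$.\qed

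\section{From cones to cusps}\label{sec:cusp}

We use the notation of Theorem \ref{thm:cusp} and two published results.

First, by \cite[Theorem B]{Gu}, in a fixed chart $\omega_\beta$ is comparable with
\begin{equation}\label{eq:gue}
\frac{\beta^2|z|^{2\beta-2}}{(1-\rho^2)^2}\,i\,dz\wedge d\bar z+\ddb|\xi|^2 ,
\end{equation}
with a constant independent of $\beta$.

Second, by \cite[Theorem 3]{RZ}, $u_0$ is polyhomogeneous at $D$, with terms $a(\xi)x^\mu(\log x)^k$, $a\in C^\infty(D)$. The only terms with $\mu\le1$ are multiples of $1$, $x\log x$ and $x$. (The potential used there differs from $u_0$ by a smooth function on $M$.)

\subsection{Formal consideration}
The forms $\Xi=\ddb\sigma$ and $\alpha=\ddb\log\Omega$ extend smoothly to $M$, and $\alpha|_D=\omega_D$. Put
\[
\omega_u=\alpha+\ddb(\log G+u),\qquad\cM(u)=\log\frac{\omega_u^n}{G\Omega}-u .
\]
The K\"ahler-Einstein equation says that $\omega_\beta=\omega_{u_\beta}$ and $\cM(u_\beta)=0$.

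Identify a neighborhood of $D$ with a disc bundle in the normal bundle, so that $\|S\|$ is the fiber norm. Functions of a point and of $\beta=x\tau$ then become functions of $(x,\tau,\theta,\xi)$, where $\theta$ is the fiber angle and $\xi\in D$. The divisor itself is $\tau=1$. Away from $D$, the ratio $\tau/\beta$ is smooth and positive. There are two boundary faces. The \emph{cusp face} $\tau=0$ is a copy of $M\setminus D$. The \emph{front face} $x=0$ is $[0,1]\times D$ once $\theta$ is suppressed.

Let $\cP$ be the class of functions with the following properties.
\begin{itemize}
\item They are polyhomogeneous at these two faces in the sense of \cite{Me}. That is, they have joint expansions in real powers of $x,\tau$ and integer powers of their logarithms, with finitely many terms below any order, and these expansions may be differentiated.
\item They are smooth otherwise, including up to $\tau=1$.
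\item They are independent of $\theta$ modulo $O(x^\infty)$, and exactly so for $\tau\ge3/4$.
\end{itemize}
Write $\cP^{a,b}$ for the functions whose exponents of $x$ are at least $a$ and whose exponents of $\tau$ are at least $b$.

A polyhomogeneous function on the cusp face, with coefficients independent of $\theta$, extends to $\cP$ as follows. Near $D$ keep the same function of $(x,\theta,\xi)$, and cut off its nonconstant Fourier modes between $\tau=1/2$ and $3/4$. Away from $D$ patch this with the given function.

At fixed $\beta$ we have $dx/d\sigma=-G$ and $d\log G/d\sigma=-x$. For $u$ independent of $\theta$, a computation in the frame $dz/z,d\xi$ gives
\begin{equation}\label{eq:inv}
\cM(u)=\log\frac{(1+(Gu_x)_x)\gamma^{n-1}-(n-1)G\,i\partial_Du_x\wedge\bar\partial_Du_x\wedge\gamma^{n-2}}{\omega_D^{n-1}}-u+\text{error},
\end{equation}
where $\gamma=\omega_D+i\partial_D\bar\partial_Du-(x+Gu_x)\Xi|_D$, and $\partial_x$ is taken at fixed $\beta$. The error terms carry a factor $O(\|S\|/G)$. For $\tau\le3/4$, the function $\|S\|=\exp(-\operatorname{artanh}(\tau)/(x\tau))$ is smooth and vanishes to infinite order at $x=0$. For $\tau\ge1/2$ we have $\sigma\ge1/\beta$, and the error is $O(\beta^\infty)$. So $\cM$ takes the functions considered below to elements of $\cP$ modulo $O(\beta^\infty)$, and we work modulo such errors.

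Apply \eqref{eq:inv} to $u_0$. The constant term $a$ solves $(\omega_D+\ddb a)^{n-1}=e^a\omega_D^{n-1}$, so it vanishes. For the next terms $a_1x\log x+a_0x$ we find
\[
\Delta_Da_1=0,\qquad\tfrac32a_1+\Delta_Da_0=\tr_{\omega_D}\Xi .
\]
Integrating over $D$ gives $a_1=\kappa$.

The linearization of $\cM$ commutes with functions of $\beta$. On the cusp face it is $L_c=\Delta_{\omega_0}-1$. On the front face it is
\[
L_f=\partial_xG\partial_x+\Delta_D-1=\tfrac12\tau^2\partial_\tau(1-\tau^2)\partial_\tau+\Delta_D-1 .
\]
This is $\Delta-1$ on the product of a hyperbolic plane and $D$, acting on functions that are radial about the point $\tau=1$.

\begin{lem}\label{lem:face}
Let $(L,y)$ be $(L_c,x)$ or $(L_f,\tau)$, and let $\mu_0\le1$. Let $V$ be a function on the corresponding face, polyhomogeneous at $y=0$, with coefficients in $C^\infty(D)$ and exponents at least $\mu_0$. Then $LU=V$ has a solution with the same properties.
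\end{lem}

\begin{proof}
On functions independent of $\theta$ we have $L=I(y\partial_y)+L'$, where
\[
I(\mu)=\tfrac12\mu(\mu\pm1)+\Delta_D-1
\]
and $L'$ raises exponents by at least $1$. The sign is $+$ for $L_c$ and $-$ for $L_f$. The operator $I(\mu)$ is self-adjoint and elliptic on $D$. It is invertible except at a discrete set of simple roots, none of which lies in $(-1,1)$. So each term of $V$ can be solved away, at the cost of at most one more logarithm. Summing asymptotically, we reduce to $V=O(y^\infty)$.

Both metrics are complete and have bounded geometry in quasi-coordinates. So $(\Delta-1)U=V$ has a unique bounded solution, and all its covariant derivatives are bounded \cite{CY,Ko}. On the front face it is radial by uniqueness. On the cusp face the field $x^{-1}\partial_\theta$ is bounded with all its covariant derivatives. Thus $\partial_\theta^kU=O(x^k)$ for all $k$, and $U$ equals its circle average modulo $O(x^\infty)$, as observed in \cite{RZ}.

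It follows that $I(y\partial_y)U=-L'U+O(y^\infty)$. If $U$ has an expansion up to order $q\ge0$, the right hand side has one up to any order less than $q+1$. Solve away its terms as above, and repeat the proof of Lemma \ref{lem:ode} with the eigenfunctions of $\Delta_D$ in place of Fourier modes. This gives an expansion of $U$ up to order $q+\frac12$. All exponents obtained are at least $1$, because the nonnegative roots are.
\end{proof}

\subsection{The proof of Theorem \ref{thm:cusp}}
Let $\tilde u_0\in\cP^{1,0}$ be the extension of $u_0$. If $u-\tilde u_0\in\cP^{1,1}$, then $\omega_u>0$ for small $\beta$. This follows from the computation behind \eqref{eq:inv} where $x$ is small, and from closeness to $\omega_0$ elsewhere.

For such $u$, the linearization of $\cM$ preserves each $\cP^{a,b}$. It differs from $L_f$ by an operator that raises the exponent of $x$ by at least $1$. It differs from $L_c$ by one that raises the exponent of $\tau$ by at least $1$. For $w\in\cP^{a,b}$ with $a,b\ge1$, the nonlinear remainder in $\cM(u+w)$ lies in $\cP^{2a,2b}$. The function $\cM(\tilde u_0)$ is smooth in $\tau$ and vanishes at $\tau=0$, so it lies in $\cP^{1,1}$. We now improve the error at the two faces in turn.

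Suppose $\cM(u)\in\cP^{a,a}$. Its terms at the front face with exponent $\mu\in[a,a+\frac12)$ form a finite sum of expressions $\beta^\mu(\log\beta)^kV(\tau,\xi)$. Each $V$ has exponents at least $a-\mu$, and $a-\mu\le1$. Solve $L_fU=-V$ by Lemma \ref{lem:face}, and add $\beta^\mu(\log\beta)^kU$ to $u$, cut off to a neighborhood of $D$. The correction lies in $\cP^{a,a}$, and the new error lies in $\cP^{a+1/2,a}$.

The terms of the new error at the cusp face with exponent $\mu\in[a,a+\frac12)$ are of the form $\beta^\mu(\log\beta)^kV$, where $V$ is a function on $M\setminus D$. Each $V$ has exponents at least $a+\frac12-\mu$, and this number is at most $1$. Solve $L_cU=-V$, extend $U$ to $\cP$, and add $\beta^\mu(\log\beta)^kU$. The correction lies in $\cP^{a+1/2,a}$, and the error now lies in $\cP^{a+1/2,a+1/2}$.

Since $\beta=x\tau$, finitely many steps give $u=u^{(N)}$ with $|\cM(u)|\le C\beta^N$. For fixed $\beta$, the function $u_\beta-u$ is bounded by \eqref{eq:gue}, and $\pm\Xi\le C\omega_u$. So $u_\beta-u-\epsilon\sigma$ attains its maximum on $M\setminus D$. At that point $\omega_\beta\le\omega_u+\epsilon\Xi$, and hence $u_\beta-u\le\cM(u)+C\epsilon$. The minimum of $u_\beta-u+\epsilon\sigma$ is treated in the same way. Letting $\epsilon\to0$, we get
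\[
|u_\beta-u^{(N)}|\le\sup|\cM(u^{(N)})|\le C\beta^N .
\]

By \eqref{eq:inv}, the part of $\cM(\tilde u_0)$ in which $x$ has exponent exactly $1$ is $-\kappa\beta\tau/2$. It is removed by the correction $\kappa\beta(\tau^{-1}\log(1+\tau)-1)$. All other corrections have exponent greater than $1$ in $x$. Therefore $u^{(N)}=\kappa x\log x+O(x)$, and the remainder has no logarithm at order $x$. This proves (1).

For (2), the potential is
\[
\varphi_\beta=\log\frac{\det\big((\omega_\beta)_{i\bar j}\big)}{\beta^2|z|^{2\beta-2}} .
\]
On $\rho\le1/2$, the comparison with \eqref{eq:gue} shows that $\varphi_\beta$ is bounded and that $\omega_\beta$ is comparable with $\omega_{cone}$, independently of $\beta$. So Theorems \ref{thm:main} and \ref{thm:conv} apply after a fixed dilation.

Write $\|S\|^2=|z|^2e^{-\psi}$ and $T=\rho^2e^{-\beta\psi(0,\xi)}$. On $\rho\le1/2$ we have $|z|=O(\beta^\infty)$. Modulo such errors,
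\[
\varphi_\beta=u_\beta+\log\big(2\det\omega_D\big)-2\log(1-T)-\beta\psi(0,\xi),\qquad x=\beta\frac{1+T}{1-T},\qquad\tau=\frac{1-T}{1+T}.
\]
By (1), $\varphi_\beta=\tilde\varphi_N(\rho^2,\xi,\beta)+O(\beta^N)$. Here $\tilde\varphi_N$ is smooth in $(\rho^2,\xi)$, with bounded derivatives, and polyhomogeneous in $\beta$.

If $\beta<1/(2j+2)$, the expansion of $\varphi_\beta$ up to order $2j+2$ is the polynomial $\sum_{i\le j}c_{00i}\rho^{2i}$. By the uniform remainder estimate of Theorem \ref{thm:main}, it differs from the Taylor polynomial of $\tilde\varphi_N$ by at most $C(\beta^N+\epsilon^{j+1})$ on $\rho^2\le\epsilon$. Take $\epsilon=\beta^{N/(j+1)}$. The coefficients of the two polynomials then differ by $O(\beta^{N/(j+1)})$.

As $N$ is arbitrary, $c_{00j}$ has a complete expansion in $\beta$. Interpolation with the uniform bounds of Theorem \ref{thm:main} makes it valid in every $C^k$ norm. Finally, for $j\ge1$ the coefficient of $\rho^{2j}$ in
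\[
-2\log(1-\rho^2)+\kappa\beta\log\beta\,\frac{1+\rho^2}{1-\rho^2}
\]
is $2/j+2\kappa\beta\log\beta$, and all other contributions are $O(\beta)$.\qed

\appendix
\section{A linear estimate for all angles}

\begin{lem}\label{lem:lin}
Let $U$ have compact support in $P_1$ and be smooth off $D$, with $U$ and $\nabla U$ bounded. Then \eqref{eq:lin} holds with $C$ depending only on $n$.
\end{lem}

\begin{proof}
We may assume that $U$ is real. Let $U=\sum_{k=1,2,4,\dots}U_k$ be a Littlewood-Paley decomposition in $\xi$ alone. For any function $f$, the norm $\|f\|_Y$ is comparable with $\sup_kk^{1/2}\|f_k\|_\infty$. Let $p\in\{0,\frac12\}$ and $A=\sup\rho^p|\Delta U_k|$. We show that
\begin{equation}\label{eq:LP}
k\|U_k\|_\infty+\|\nabla U_k\|_\infty\le CAk^{p-1}.
\end{equation}
The case $p=\frac12$ gives the first inequality in \eqref{eq:lin}. The case $p=0$ and Bernstein's inequality bound $U$, $\nabla U$ and $\nabla\nabla_\xi U$ in $Y$. Then $U_{v\bar v}$ is bounded by the equation, which gives the second inequality.

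Put $m=\|U_k\|_\infty$. The function $U_k$ is supported in $\rho\le1$ and decays as $\xi\to\infty$. For $k=1$, the barrier $CA(1-\rho^{2-p})$ gives $m\le CA$.

For $k\ge2$ we use Brandt's reflection argument \cite{Br}. Let $y$ be the signed distance to a real hyperplane in the $\xi$ variables. On the slab $0<y<R$, compare the difference between $U_k$ and its reflection with
\[
\frac{2my}R+CAR^{2-p}\Big(\phi(\rho/R)+C'\frac yR\Big(1-\frac yR\Big)\Big).
\]
Here $\phi\ge0$ has compact support, is smooth on $(0,\infty)$, and equals $2-s^{2-p}$ for $s\in[0,1]$. For suitable $C,C'$ the Laplacian of this barrier is at most $-2A\rho^{-p}$. The maximum principle gives
\[
|U_k(v,\xi+e)-U_k(v,\xi)|\le m|e|/R+CAR^{2-p}
\]
for $|e|\le2R$. For larger $|e|$ this is trivial.

The function $U_k$ is reproduced by convolution in $\xi$ with a Schwartz function of integral zero at scale $1/k$. Hence $m\le C_1m/(kR)+CAR^{2-p}$. Taking $R=2C_1/k$ gives $m\le CAk^{p-2}$.

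Bernstein's inequality now bounds $\nabla_\xi U_k$ by $CAk^{p-1}$ and $\nabla_\xi^2U_k$ by $CAk^p$. So, for each fixed $\xi$,
\[
|(U_k)_{v\bar v}|\le CAk^p\big(1+(k\rho)^{-p}\big).
\]
Where $\rho\ge1/k$, the Euclidean gradient estimate on discs of radius $1/(2k)$ in the cover gives $|\partial_vU_k|\le CAk^{p-1}$. Since $\partial_vU_k$ is bounded, Lemma \ref{lem:dbar} with $R=1/k$ extends this estimate to $\rho\le1/k$. This proves \eqref{eq:LP}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).
\bibitem{BG} O. Biquard and H. Guenancia, \emph{Degenerating K\"ahler-Einstein cones, locally symmetric cusps, and the Tian-Yau metric}, Invent. Math. 230 (2022).
\bibitem{Bl} Z. B{\l}ocki, \emph{On the regularity of the complex Monge-Amp\`ere operator}, Contemp. Math. 222 (1999).
\bibitem{dB1} M. de Borbon, \emph{Local classification of chsc K\"ahler metrics with cone singularities}, arXiv:2609.11760.
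\bibitem{dB2} M. de Borbon, \emph{Curvature growth and holomorphic splitting for K\"ahler metrics with cone singularities}, arXiv:2609.07494.
\bibitem{Br} A. Brandt, \emph{Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle}, Israel J. Math. 7 (1969).
\bibitem{CW} X. Chen and Y. Wang, \emph{On the regularity problem of complex Monge-Amp\`ere equations with conical singularities}, Ann. Inst. Fourier 67 (2017).
\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980).
\bibitem{Do} S. Donaldson, \emph{K\"ahler metrics with cone singularities along a divisor}, in Essays in Mathematics and its Applications, Springer, 2012.
\bibitem{DK} H. Dong and S. Kim, \emph{Partial Schauder estimates for second-order elliptic and parabolic equations}, Calc. Var. Partial Differential Equations 40 (2011).
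\bibitem{Gu} H. Guenancia, \emph{K\"ahler-Einstein metrics: from cones to cusps}, J. Reine Angew. Math. 759 (2020); arXiv:1504.01947.
\bibitem{JMR} T. Jeffres, R. Mazzeo and Y. Rubinstein, \emph{K\"ahler-Einstein metrics with edge singularities}, Ann. of Math. 183 (2016).
\bibitem{Ko} R. Kobayashi, \emph{K\"ahler-Einstein metric on an open algebraic manifold}, Osaka J. Math. 21 (1984).
\bibitem{Le} H. Lewy, \emph{Neuer Beweis des analytischen Charakters der L\"osungen elliptischer Differentialgleichungen}, Math. Ann. 101 (1929).
\bibitem{LLZ} C. Li, J. Li and X. Zhang, \emph{A mean value formula and a Liouville theorem for the complex Monge-Amp\`ere equation}, Int. Math. Res. Not. (2020).
\bibitem{Me} R. Melrose, \emph{The Atiyah-Patodi-Singer Index Theorem}, A K Peters, 1993.
\bibitem{Ni} L. Nirenberg, \emph{An abstract form of the nonlinear Cauchy-Kowalewski theorem}, J. Differential Geom. 6 (1972).
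\bibitem{RZ} F. Rochon and Z. Zhang, \emph{Asymptotics of complete K\"ahler metrics of finite volume on quasiprojective manifolds}, Adv. Math. 231 (2012); arXiv:1106.0873.
\bibitem{SW} J. Song and X. Wang, \emph{The greatest Ricci lower bound, conical Einstein metrics and Chern number inequality}, Geom. Topol. 20 (2016).
\bibitem{Wa} Y. Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge-Amp\`ere equations}, Math. Res. Lett. 19 (2012).
\bibitem{YZ} H. Yin and K. Zheng, \emph{Expansion formula for complex Monge-Amp\`ere equation along cone singularities}, arXiv:1609.03111.
\end{thebibliography}

\end{document}
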